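\documentclass[11pt]{article}
\usepackage[a4paper, total={17cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\par\medskip}

\newcommand{\st}[1]{\mathrm{#1}}
\newcommand{\pp}[1]{p_{\mathrm{#1}}}
\newcommand{\tp}[1]{t_{\mathrm{#1}}}
\newcommand{\el}[1]{\ell_{\mathrm{#1}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\title{Finite Groups of Random Walks in the Quarter Plane:\\ Step Sets, Connected Components, and Rational Probabilities}
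\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the solution sets of the Malyshev problem on random walks in the quarter plane with a finite group. For walks with an elliptic kernel, Dragovi\'c and Radnovi\'c recently gave an equation for each order $2n$. For every step set not contained in a half-plane, and with no assumption on the drift, we determine exactly which orders occur. We prove that the walks of order $2n$ with a given step set form a smooth manifold, whose connected components are contractible and are indexed by the reduced fractions $m/n$ in an explicit interval. When all eight steps are present, there are $\varphi(n)$ components. The orders $8$, $12$ and $20$ require two opposite diagonal steps. Further, we prove that the finite orders attained with rational transition probabilities are exactly $4,6,8,10,12,14,16,18,20,24$. Thus the bound $24$ of Jiang, Tavakoli and Zhao is sharp, and their realization question is answered. We also find the list for quadratic fields, and give explicit rational walks of all possible orders from $10$ to $24$.
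\end{abstract}

\tableofcontents

\section{Introduction}

We determine, step set by step set, which finite groups occur for random walks in the quarter plane, and what the set of walks with a given group looks like. We also determine the finite groups that occur for rational transition probabilities.

The problem of describing the walks with a finite group was posed by Malyshev in 1970 \cite{Mal}. Conditions for the orders $4$, $6$ and $8$ can be found in \cite{FIM,FI}. Fayolle and Raschel \cite{FR} settled the case of zero drift, where the kernel is singular and all even orders from $4$ on occur. For an elliptic kernel, Jiang, Tavakoli and Zhao \cite{JTZ} gave recursive conditions through division polynomials. Dragovi\'c and Radnovi\'c \cite[Theorem 3.3]{DR1} obtained a closed condition for every order $2n$, namely the vanishing of a Hankel determinant of Cayley type, and constructed examples up to the order $16$.

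These conditions test a given walk, and they hold equally for biquadratics with complex coefficients. They do not say whether the equation for the order $2n$ has solutions which are probabilities supported on prescribed steps, or how many families of solutions there are. Theorem \ref{th:main} answers both questions, for all $n$ and for all step sets not contained in a half-plane. To each step set $\cS$ we attach an explicit set $I(\cS)$, which is a single point or an open interval with endpoints in $\{0,\frac13,\frac12,\frac23,1\}$. The components of the set of walks with the step set $\cS$ and a group of order $2n$ correspond bijectively to the reduced fractions $m/n\in I(\cS)$, and each of them is a contractible manifold. The elliptic case and the case of zero drift are treated together.

For rational probabilities and an elliptic kernel, it was deduced in \cite{JTZ} from the theorem of Mazur that a finite group has order at most $24$. The question of which orders are realized was left open there. To our knowledge, the highest order realized so far was $10$, by the models of Kauers and Yatchak \cite{KY}. In Theorem \ref{th:rational} we show that every order allowed by the theorem of Mazur is realized, and in every component for the full step set. For instance, the walk
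\begin{equation}\label{eq:24}
p_{01}=\frac{102}{151},\qquad p_{0,-1}=\frac{26}{151},\qquad p_{-1,0}=\frac{10}{151},\qquad p_{1,-1}=\frac{13}{151}
\end{equation}
has a group of order $24$. The two classifications cannot simply be intersected, and the list of rational orders for each individual step set remains open, see Remark \ref{rem:open}.

The group studied here acts on a single curve. The larger group of birational maps of the plane, used in enumerative combinatorics, can be finite only of order $4$, $6$, $8$ or $10$. Its finite cases were classified in \cite{KY,EHR,DR2}.

Several of our tools are classical. The function $\rho$ below is a form of the ratio of periods used in \cite{FIM,KR,EHR}. For the invariants of a biquadratic and the associated cubic with a marked point, see \cite{Dui,BH}. The parametrization by Jacobi functions is that of Baxter \cite{Bax}. For the Lyness recurrences, whose invariant curves are kernels of special walks, ranges of rotation numbers were studied in \cite{BMR}, and rational periods were studied by means of the theorem of Mazur in \cite{GMX}. Our main new ingredients are the inequalities of Lemma \ref{lem:wall}, the transversality in Lemma \ref{lem:trans}, the flow built from them in Section \ref{sec:proof}, and the passage from cubics to probabilities in Proposition \ref{prop:descent}.

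\subsection{Random walks, their step sets, and their groups}

A \emph{random walk} is given by probabilities $p_{ij}\ge0$, $-1\le i,j\le1$, with the sum $1$. The jumps from the boundary of the quarter plane do not affect the group. The \emph{kernel} of the walk is
$$
Q(x,y)=xy\,(\chi(x,y)-1),\qquad \chi(x,y)=\sum_{i,j}p_{ij}x^iy^j .
$$
Dividing $Q$ by $1-p_{00}$, we may and do assume $p_{00}=0$. We name the eight steps by the points of the compass, so $\pp{E}=p_{10}$, $\pp{N}=p_{01}$, $\pp{SE}=p_{1,-1}$, and so on. The \emph{drift} is the vector $\sum p_{ij}(i,j)$.

The kernel defines a curve $\mathcal C$ in $\mathbb P^1\times\mathbb P^1$. The involution $h$ of $\mathcal C$ exchanges the two points with the same $y$, and the involution $v$ exchanges the two points with the same $x$. The \emph{group of the random walk} is $\mathcal H=\langle h,v\rangle$. Its order is $2n$ exactly when $\delta=v\circ h$ has order $n$.

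The \emph{step set} $\cS$ consists of the steps of positive probability. We call it \emph{non-degenerate} if it is not contained in a closed half-plane whose boundary passes through the origin. For a degenerate step set, $\mathcal C$ contains a coordinate line or is singular at a corner of $\mathbb P^1\times\mathbb P^1$; such walks are discussed in \cite{FR} and \cite[Section 5]{DR1}. In particular, all walks with an elliptic kernel have non-degenerate step sets.

We denote by $\cW$ the set of walks with a non-degenerate step set, and by $\cW_\cS$ the set of walks whose step set is exactly $\cS$. Thus $\cW$ is relatively open in a closed simplex of dimension $7$, and $\cW_\cS$ is an open face of that simplex.

\section{Biquadratic curves of random walks and their rotation numbers}

In this section we express the order of the group through one analytic function on $\cW$.

\subsection{Invariants of biquadratic polynomials}

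For $Q=\sum_{i,j=0}^2a_{ij}x^iy^j$, set
$$
M=\begin{pmatrix}a_{22}&a_{21}&a_{20}\\a_{12}&a_{11}&a_{10}\\a_{02}&a_{01}&a_{00}\end{pmatrix},
\qquad
J=\begin{pmatrix}0&0&-2\\0&1&0\\-2&0&0\end{pmatrix},
\qquad \tau=4\det M,
$$
and
$$
f(z)=\det(zI+MJM^TJ)=z^3+\sigma_1z^2+\sigma_2z+\tau^2 .
$$
If $\Delta_{ij}$ are the cofactors of $M$, then
\begin{equation}\label{eq:sigma}
\begin{aligned}
\sigma_1&=a_{11}^2-4(a_{10}a_{12}+a_{01}a_{21})+8(a_{00}a_{22}+a_{02}a_{20}),\\
\sigma_2&=16\Delta_{22}^2-16(\Delta_{12}\Delta_{32}+\Delta_{21}\Delta_{23})+8(\Delta_{11}\Delta_{33}+\Delta_{13}\Delta_{31}).
\end{aligned}
\end{equation}
We call $(\sigma_1,\sigma_2,\tau)$ \emph{the triple} of $Q$. It does not change when $x$ and $y$ are exchanged.

By a \emph{substitution} we mean the following operation: apply M\"obius transformations with matrices $g_1,g_2\in GL_2(\mathbb R)$ to $x$ and $y$, multiply by the squares of their denominators, and multiply by a constant $\lambda\ne0$. The matrix $J$ represents the discriminant of a binary quadratic form, which gets multiplied by $(\det g)^2$ under $g$. Also, $g$ acts on such forms with the determinant $(\det g)^3$. Hence a substitution changes the triple to
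\begin{equation}\label{eq:mu}
(\mu^2\sigma_1,\ \mu^4\sigma_2,\ \mu^3\tau),\qquad \mu=\lambda\det g_1\det g_2 .
\end{equation}
Triples related in this way by a real $\mu\neq0$ are called \emph{equivalent}.

If $a_{00}=a_{01}=a_{10}=0$, then $MJ$ and $M^TJ$ are upper triangular, and we get
\begin{equation}\label{eq:triang}
f(z)=(z+a_{11}^2)(z+4a_{20}a_{02})^2,\qquad \tau=-4a_{11}a_{20}a_{02}.
\end{equation}
For the kernel of a walk we have $a_{11}=-1$ and $\det M=D^--D^+$, where
\begin{equation}\label{eq:det}
\begin{aligned}
D^-&=\pp{NW}\,\pp{SE}+\pp{N}\,\pp{W}\,\pp{SE}+\pp{S}\,\pp{E}\,\pp{NW},\\
D^+&=\pp{NE}\,\pp{SW}+\pp{S}\,\pp{W}\,\pp{NE}+\pp{N}\,\pp{E}\,\pp{SW}.
\end{aligned}
\end{equation}

\subsection{From a random walk to a cubic}

\begin{proposition}\label{prop:normal}
Let $p\in\cW$ have a non-zero drift. Then:
\begin{itemize}
\item[(a)] The curve $\mathcal C$ is smooth. Its part in the open positive quadrant is a connected component $\mathcal O$ of $\mathcal C(\mathbb R)$, invariant under $h$ and $v$.
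\item[(b)] For any triple $(\sigma_1,\sigma_2,\tau)$ equivalent to that of $Q$, there is a substitution which sends a point of $\mathcal O$ to $(\infty,\infty)$ and transforms $Q$ to
\begin{equation}\label{eq:normal}
Q_*=xy^2-2\tau y-x^2-\sigma_1x-\sigma_2 .
\end{equation}
\item[(c)] The roots of $f$ are real, distinct and non-positive. The curve $\mathcal C$ is isomorphic to the cubic $\Gamma: w^2=f(z)$, and $\delta$ becomes the translation by $(0,-\tau)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) In the coordinates $\log x,\log y$, the function $\chi$ is strictly convex and tends to infinity at infinity. It takes values below $1$, because the drift is not zero. So $\mathcal O$ is the boundary of a compact convex region, and it is a component of $\mathcal C(\mathbb R)$. Write $Q=a(x)y^2+b(x)y+c(x)$. The polynomials $a,c$ are non-zero with non-negative coefficients, and $b=\pp{E}x^2-x+\pp{W}$. For $x>0$ the product $c/a$ of the two roots is positive, so $v$ preserves $\mathcal O$. The same argument applies to $h$.

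Let $[x_1,x_2]$ be the projection of $\mathcal O$, and $x_1<x_*<x_2$. The discriminant $b^2-4ac$ is positive at $x_*$. It is negative just outside $[x_1,x_2]$, since there $b<0$, so that real roots would be positive. It is positive at $-x_*$, since
$$
b(-x_*)^2\ge x_*^2\ge b(x_*)^2>4a(x_*)c(x_*)\ge4|a(-x_*)c(-x_*)| .
$$
As a quartic form on $\mathbb{RP}^1$, the discriminant thus changes its sign four times. So it has four distinct real roots, and $\mathcal C$ is smooth.

(b) Send the leftmost point of $\mathcal O$ to $(\infty,\infty)$. The tangent there is vertical, so now $a_{22}=a_{21}=0$, while $a_{20}a_{12}\neq0$ by smoothness. A translation of $x$ removes $a_{02}$, then a translation of $y$ removes $a_{11}$, and a scaling gives $a_{12}=1$, $a_{20}=-1$. We have reached the form \eqref{eq:normal} for some $\sigma_1,\sigma_2,\tau$. By \eqref{eq:sigma}, the triple of $Q_*$ is $(4\sigma_1,16\sigma_2,8\tau)$, so $(\sigma_1,\sigma_2,\tau)$ is equivalent to the triple of $Q$. All equivalent triples are obtained from $\mu^4Q_*(x/\mu^2,y/\mu)$.

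(c) Setting $z=x$ and $w=xy-\tau$ transforms $Q_*=0$ to $w^2=f(z)$. The branch points of $x$ are $\infty$ and the roots of $f$, so these roots are real and distinct. The involution $v$ is $w\mapsto-w$. The coordinate $y$ is the slope of the line through $(z,w)$ and $(0,-\tau)$, so $h$ sends a point to the third intersection of that line with $\Gamma$. Hence $\delta$ is the translation by $(0,-\tau)$. As $\delta$ preserves $\mathcal O$, this point lies on the identity component of $\Gamma(\mathbb R)$. This means that no root of $f$ is positive.
\end{proof}

Part (c) is the real form of the description of $\delta$ in \cite{Dui}, on which \cite{JTZ,DR1} are based.

Suppose now that the drift is zero, and set
$$
V_x=\sum i^2p_{ij},\qquad V_y=\sum j^2p_{ij},\qquad V_{xy}=\sum ij\,p_{ij},\qquad R=\frac{V_{xy}}{\sqrt{V_xV_y}}\in(-1,1).
$$
In the coordinates $X=x-1$, $Y=y-1$, the kernel begins with $\frac12(V_xX^2+2V_{xy}XY+V_yY^2)$. So \eqref{eq:triang} gives
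\begin{equation}\label{eq:zero}
f(z)=(z+V_{xy}^2)(z+V_xV_y)^2,\qquad \tau=-V_{xy}V_xV_y .
\end{equation}

\subsection{The rotation number}

By Proposition \ref{prop:normal} and \eqref{eq:zero}, for every $p\in\cW$ there are unique real $\alpha,\beta,\gamma$ with
\begin{equation}\label{eq:abc}
f(z)=(z+\alpha^2)(z+\beta^2)(z+\gamma^2),\qquad \alpha\beta\gamma=\tau,\qquad|\alpha|<\beta\le\gamma .
\end{equation}
Here $\beta=\gamma$ if and only if the drift is zero.

\begin{definition}
For any triple satisfying \eqref{eq:abc}, let $g(s)=(s^2+\beta^2-\alpha^2)(s^2+\gamma^2-\alpha^2)$. The \emph{modulus} $k\in[0,1)$ and the \emph{rotation number} $\rho\in(0,1)$ are defined by
\begin{equation}\label{eq:rho}
k^2=\frac{\gamma^2-\beta^2}{\gamma^2-\alpha^2},\qquad
\rho=\int_\alpha^\infty\frac{ds}{\sqrt{g(s)}}\bigg/\int_{-\infty}^\infty\frac{ds}{\sqrt{g(s)}} .
\end{equation}
\end{definition}

The root $-\alpha^2$ of $f$ is simple, so $\alpha^2$, $\beta+\gamma$, $\beta\gamma$ and $\alpha=\tau/(\beta\gamma)$ are analytic functions of the triple. Hence $\rho$ is analytic on all of $\cW$, including the walks with zero drift. The modulus is continuous, and it is analytic where it is positive.

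The change of variable $s=\sqrt{\gamma^2-\alpha^2}\,\cot\phi$ gives, in the standard notation for Jacobi functions of modulus $k$,
\begin{equation}\label{eq:jacobi}
\frac\alpha\gamma=\cn u,\qquad\frac\beta\gamma=\dn u,\qquad u=2K(k)\rho .
\end{equation}
Thus $(k,\rho,\gamma)$ are smooth coordinates on the set of triples with $|\alpha|<\beta<\gamma$. The change \eqref{eq:mu} preserves $k$. It preserves $\rho$ if $\mu>0$, and replaces it by $1-\rho$ if $\mu<0$. In particular, the reflection of a walk in a coordinate axis replaces $\rho$ by $1-\rho$, while the reflections in the two diagonals preserve $\rho$. Also, $\frac12-\rho$ is the product of $\tau$ and a positive analytic function. For zero drift, \eqref{eq:zero} gives
\begin{equation}\label{eq:cos}
\cos\pi\rho=-R .
\end{equation}

\begin{proposition}\label{prop:order}
The group of $p\in\cW$ has order $2n$ if and only if $\rho=m/n$ with $\gcd(m,n)=1$.
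\end{proposition}

\begin{proof}
Let the drift be non-zero. The identity component of $\Gamma(\mathbb R)$ is parametrized by $z=s^2-\alpha^2$, $w=s\sqrt{g(s)}$, and the invariant differential $dz/w$ equals $2\,ds/\sqrt{g(s)}$. The origin of the group is $s=\infty$, and the points $(0,\pm\tau)$ are $s=\pm\alpha$. Therefore, on the component, $\delta$ is the rotation of $\mathbb R/\mathbb Z$ by $\pm\rho$.

For zero drift, the statement is the criterion of \cite{FR}. We recall the reason, which covers reducible kernels as well. The roots of $b$ lie in $[0,\infty]$, and $a,c$ are positive on $(0,\infty)$. The three polynomials have no common root at $0$ or $\infty$, as there are steps to the left and to the right. So $\mathcal C$ contains no vertical line, and likewise no horizontal one. Hence it is a rational curve or a union of two curves of bidegree $(1,1)$, with an ordinary double point at $(1,1)$. The linear parts of $h$ and $v$ at that point are $X\mapsto-X-2V_{xy}Y/V_x$ and $Y\mapsto-Y-2V_{xy}X/V_y$. Their product has determinant $1$ and trace $4R^2-2=2\cos2\pi\rho$, and it preserves both tangents of the double point. So on the normalization of each component, $\delta$ is a M\"obius map having a fixed point with the multiplier $e^{\pm2\pi i\rho}\ne1$.
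\end{proof}

\begin{example}\label{ex:diag}
Given $k,\rho\in(0,1)$, let $u=2K(k)\rho$ and consider the walk with four diagonal steps
\begin{equation}\label{eq:diag}
p_{ij}=\frac{(1+i\,k\sn u)(\dn u-ij\cn u)}{4\dn u},\qquad i,j\in\{-1,1\}.
\end{equation}
For any walk with diagonal steps only, the eigenvalues of $MJM^TJ$ are $1$ and
\begin{equation}\label{eq:eig}
4\left(\sqrt{\pp{NW}\,\pp{SE}}\pm\sqrt{\pp{NE}\,\pp{SW}}\right)^2 .
\end{equation}
For \eqref{eq:diag} they are $1$, $\dn^2u$, $\cn^2u$, and $\tau=\cn u\dn u$. So this walk has the prescribed $k$ and $\rho$. By Proposition \ref{prop:normal}(b), every elliptic kernel of a walk with a group of order $2n$ is obtained by a substitution from the kernel of \eqref{eq:diag}, for some $k$ and some reduced fraction $\rho=m/n$.
\end{example}

\section{Groups of a finite order for a given step set}

In this section we find the range of $\rho$ on each face $\cW_\cS$, and the topology of its level sets.

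\subsection{The classification}

As usual, $T_1=\{\st N,\st W,\st{SE}\}$ and $T_2=\{\st S,\st E,\st{NW}\}$ are called the \emph{tandem} step sets.

\begin{definition}\label{def:I}
For a non-degenerate step set $\cS$, let
$$
I^-(\cS)=\begin{cases}
\{\frac13\},&\text{if $\cS=T_1$ or $\cS=T_2$;}\\[2pt]
(\frac13,\frac12),&\text{if $\cS$ properly contains $T_1$ or $T_2$, but does not contain $\{\st{NW},\st{SE}\}$;}\\[2pt]
(0,\frac13),&\text{if $\cS=T_1\cup\{\st{NW}\}$ or $\cS=T_2\cup\{\st{SE}\}$;}\\[2pt]
(0,\frac12),&\text{for every other $\cS$ containing $\{\st{NW},\st{SE}\}$;}\\[2pt]
\emptyset,&\text{otherwise.}
\end{cases}
$$
Let $I^+(\cS)=\{1-r\mid r\in I^-(\cS^*)\}$, where $\cS^*$ is the reflection of $\cS$ in the vertical axis. If exactly one of the sets $I^\pm(\cS)$ is empty, we put $I(\cS)=I^-(\cS)\cup I^+(\cS)$. Otherwise, we put $I(\cS)=I^-(\cS)\cup\{\frac12\}\cup I^+(\cS)$.
\end{definition}

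\begin{theorem}\label{th:main}
Let $\cS$ be a non-degenerate step set. Then:
\begin{itemize}
\item[(a)] The range of $\rho$ on $\cW_\cS$ is exactly $I(\cS)$.
\item[(b)] If $I(\cS)$ is not a single point, then $\rho$ has no critical points on $\cW_\cS$, and each of its level sets is a contractible analytic hypersurface.
\item[(c)] For each $n\ge2$, the walks in $\cW_\cS$ with a group of order $2n$ form a closed analytic submanifold with exactly
$$
\#\{m\mid \gcd(m,n)=1,\ m/n\in I(\cS)\}
$$
connected components, all of them contractible. If $\cS$ consists of all eight steps, this number is Euler's $\varphi(n)$.
\item[(d)] A walk with the step set $\cS$ and a group of order $2n$ exists if and only if $n$ is as in the following table.
\end{itemize}
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
I(\cS)&n&\text{an example of }\cS\\\hline
\{\frac12\}&n=2&\st{N,S,E,W}\\
\{\frac13\},\ \{\frac23\}&n=3&\st{N,W,SE}\\
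(0,1),\ (0,\frac23),\ (\frac13,1)&n\ge2&\st{NE,NW,SE,SW}\\
(0,\frac12),\ (\frac12,1)&n\ge3&\st{E,W,NE,SW}\\
(0,\frac13),\ (\frac23,1)&n\ge4&\st{N,W,SE,NW}\\
(\frac13,\frac23)&n\ge2,\ n\notin\{3,4,6,10\}&\st{N,S,W,NE,SE}\\
(\frac13,\frac12),\ (\frac12,\frac23)&n\ge5,\ n\notin\{6,10\}&\st{N,S,W,SE}
\end{array}
$$
\end{theorem}

The proof is in Section \ref{sec:proof}. By the reflection in the vertical axis, it is enough to study the walks with $\tau\ge0$. We set
$$
\cW^-=\{p\in\cW\mid\tau>0\}=\{p\in\cW\mid\rho<\tfrac12\},\qquad \cW_\cS^-=\cW_\cS\cap\cW^- .
$$

\subsection{Groups of orders $4$ and $6$}

The walks with these two orders separate the intervals in Definition \ref{def:I}.

\begin{lemma}\label{lem:half}
The set $\cW_\cS^-$ is non-empty if and only if $I^-(\cS)\ne\emptyset$. The set $\{p\in\cW_\cS\mid\rho=\frac12\}$ is non-empty if and only if $\frac12\in I(\cS)$. Each of the two sets is contractible if it is non-empty. Unless $\tau$ vanishes identically on $\cW_\cS$, the value $\frac12$ is a regular value of $\rho$ on $\cW_\cS$.
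\end{lemma}

\begin{proof}
By \eqref{eq:det}, $D^\pm$ is positive on $\cW_\cS$ if $I^\pm(\cS)\neq\emptyset$, and is identically zero otherwise. If one of $D^\pm$ vanishes identically, then $\tau$ has a constant sign on the convex set $\cW_\cS$, and the statement follows.

Suppose that both are positive. Let $\theta\in(0,1)$ be the share of $\st{NW},\st{SE}$ in the total probability of the diagonal steps. Then $\cW_\cS\cong B\times(0,1)$, with $\theta$ as the last coordinate. Here $B$ is a product of convex sets, recording the probabilities of the non-diagonal steps and the proportions within the pairs $\st{NW},\st{SE}$ and $\st{NE},\st{SW}$. We have $\partial_\theta D^->0>\partial_\theta D^+$. Also, $D^-$ vanishes at $\theta=0$, and $D^+$ vanishes at $\theta=1$. So $\tau=0$ is the graph of an analytic function on $B$, on which $d\tau\neq0$, and $\tau>0$ is the region above this graph.
\end{proof}

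\begin{lemma}\label{lem:wall}
\begin{itemize}
\item[(a)] We have $\rho(\cW_\cS^-)\subset I^-(\cS)$.
\item[(b)] On $\cW$, use as coordinates $\pp{N}$, $\pp{W}$, and the five probabilities of the steps outside $T_1$. Then, at every point of $\cW_{T_1}$,
$$
\frac{\partial\rho}{\partial\pp{NW}}<0,\qquad\frac{\partial\rho}{\partial p_s}>0\quad\text{for } s\in\{\st{E},\st{S},\st{NE},\st{SW}\}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Consider triples \eqref{eq:abc} with $\alpha>0$, and the invariant
$$
\Phi=\sigma_2^2-4\sigma_1\tau^2=(\beta\gamma-\alpha\beta-\alpha\gamma)(\beta\gamma+\alpha\beta+\alpha\gamma)(\beta\gamma+\alpha\beta-\alpha\gamma)(\beta\gamma-\alpha\beta+\alpha\gamma).
$$
The last three factors are positive. For $k>0$, the equation $\Phi=0$ says that $(0,\tau)$ is a flex of $\Gamma$, that is, $\rho=\frac13$. For $k=0$ it says $\cos\pi\rho=\frac12$, with the same conclusion. By \eqref{eq:jacobi}, for a fixed $k$ the first factor is negative for $\rho$ near $0$ and positive for $\rho$ near $\frac12$. So $\Phi$ has the sign of $\rho-\frac13$.

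Moreover, where $\Phi=0$, the differential $d\rho$ is a positive multiple of $d\Phi$. Indeed, regard $\rho$ as an analytic function of $\alpha$, $\beta+\gamma$, $\beta\gamma$. It is constant on the graph $\alpha=\beta\gamma/(\beta+\gamma)$, which includes its boundary $\beta=\gamma$, so $d\rho$ is a multiple of $d\Phi$. The multiplier is non-negative by the rule of signs just proved. It is not zero, since $\rho$ is a regular parameter on the curve \eqref{eq:jacobi} with fixed $k$ and $\gamma$.

Now let $p\in\cW^-$ and $\pp{NW}=0$. By \eqref{eq:det}, the step set contains $T_1$. Put $\xi=\pp{NE}/\pp{N}$ and $\eta=\pp{SW}/\pp{W}$. The substitution $1/x\mapsto1/x-\xi$, $y\mapsto y-\eta$ has $\mu=1$, and it transforms the matrix of the kernel to
$$
\begin{pmatrix}0&e&d\\\pp{N}&-c&s\\0&\pp{W}&0\end{pmatrix},
\qquad
\begin{aligned}
e&=\pp{E}+\xi+\pp{W}\xi^2,& c&=1+2\pp{W}\xi+2\pp{N}\eta,\\
s&=\pp{S}+\eta+\pp{N}\eta^2,& d&=\tau/(4\pp{N}\pp{W})>0 .
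\end{aligned}
$$
From \eqref{eq:sigma} we get $\sigma_1=c^2-4(\pp{N}s+\pp{W}e)$ and $\sigma_2=8\pp{N}\pp{W}(cd+2es)$. Therefore
\begin{equation}\label{eq:Phi1}
\Phi=256\,\pp{N}^2\pp{W}^2\left(cdes+e^2s^2+d^2(\pp{N}s+\pp{W}e)\right).
\end{equation}
This is zero for $\cS=T_1$ and positive otherwise.

Next let $\cS=T_1\cup\{\st{NW}\}$. Put $A=\pp{NW}\,\pp{SE}$ and $D=\det M=A+\pp{N}\,\pp{W}\,\pp{SE}$. Then $\sigma_1=1+8A$ and $\sigma_2=16A^2+8D$, so
\begin{equation}\label{eq:Phi2}
\Phi=256\,A\,(A^3+AD-2D^2).
\end{equation}
This is negative, since $0<A<D$ and $A<1$. The cases with $T_2$ are symmetric, and (a) follows.

Formulas \eqref{eq:Phi1} and \eqref{eq:Phi2} are identities which do not use the normalization $\sum p_{ij}=1$. They show that $\Phi$ vanishes whenever the five weights outside $T_1$ do, and that its derivatives in these weights then have the signs listed in (b).
\end{proof}

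\subsection{Variation of the modulus and the rotation number}

\begin{lemma}\label{lem:trans}
Let $p\in\cW_\cS^-$, where $\cS$ is not a tandem set. If the drift of $p$ is not zero, then the differentials of $k$ and $\rho$ on $\cW_\cS$ are independent at $p$. If the drift is zero, then the differential of $\rho$ on $\cW_\cS$ does not vanish at $p$.
\end{lemma}

\begin{proof}
\emph{Non-zero drift.} The translations of $x$, $1/x$, $y$, $1/y$, with the velocities $\tp{W},\tp{E},\tp{S},\tp{N}$ respectively, preserve the triple. They change the coefficient $p_s$ of the kernel with the velocity $\ell_s$, where
\begin{equation}\label{eq:ell}
\begin{aligned}
\el{W}&=-\tp{W}+2\pp{NW}\tp{S}+2\pp{SW}\tp{N},\qquad&\el{SW}&=\pp{S}\tp{W}+\pp{W}\tp{S},\\
\el{E}&=-\tp{E}+2\pp{NE}\tp{S}+2\pp{SE}\tp{N},&\el{SE}&=\pp{S}\tp{E}+\pp{E}\tp{S},\\
\el{S}&=-\tp{S}+2\pp{SE}\tp{W}+2\pp{SW}\tp{E},&\el{NW}&=\pp{N}\tp{W}+\pp{W}\tp{N},\\
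\el{N}&=-\tp{N}+2\pp{NE}\tp{W}+2\pp{NW}\tp{E},&\el{NE}&=\pp{N}\tp{E}+\pp{E}\tp{N}.
\end{aligned}
\end{equation}
We claim that the linear forms $\ell_s$ with $s\notin\cS$ are independent. In each case we exhibit four forms, including all of these, whose only common zero is $t=0$. We are free to reflect the walk in the two diagonals. Recall that $\cS$ contains $\{\st{NW},\st{SE}\}$ or a tandem set.

\emph{Case 1: all four diagonal steps are present.} Take $\el{W},\el{E},\el{S},\el{N}$. Eliminating $\tp{S},\tp{N}$, we find that $(\tp{W},\tp{E})$ is fixed by a matrix with the eigenvalues \eqref{eq:eig}. By the inequality between the arithmetic and geometric means, these are at most $1$, with equality only for a walk with diagonal steps only and zero drift. So $t=0$.

\emph{Case 2: $\st{NE},\st{SW}$ are present, and $\st{NW}$ is absent.} Then $T_1\subset\cS$. The equations $\el{NW}=\el{N}=0$ give $(\pp{N}+2\pp{W}\pp{NE})\tp{W}=0$, so $\tp{W}=\tp{N}=0$. Then $\el{S}=\el{E}=0$ give $\tp{S}=\tp{E}=0$, because $4\pp{NE}\pp{SW}<1$.

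\emph{Case 3: one of $\st{NE},\st{SW}$ is absent.} If $\st{NW},\st{SE}\in\cS$, we may assume $\st{SW}\notin\cS$. Non-degeneracy then gives $\st W\in\cS$ or $\st S\in\cS$, and we may assume the former. Otherwise we may assume $\st{NW}\notin\cS$, so that $T_1\subset\cS$, and then also $\st{SW}\notin\cS$. In both situations $\st W,\st{SE}\in\cS$, and $\el{SW}=\el{S}=0$ give $\tp{W}=\tp{S}=0$. The other two forms are chosen as follows.
\begin{itemize}
\item If $\st{NW},\st{NE}\in\cS$, take $\el{E},\el{N}$, and use $4\pp{NW}\pp{SE}<1$.
\item If $\st{NW}\in\cS$ and $\st{NE}\notin\cS$, then $\st E$ or $\st N$ is present. Take $\el{NE},\el{N}$ if $\st E\in\cS$, and $\el{NE},\el{E}$ otherwise.
\item If $\st{NW}\notin\cS$ and $\st{NE}\in\cS$, take $\el{NW},\el{E}$.
\item If $\st{NW},\st{NE}\notin\cS$, then $\st E$ or $\st S$ is present, since $\cS\neq T_1$. After a reflection made at the outset, we may assume $\st E\in\cS$. Take $\el{NW},\el{NE}$.
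\end{itemize}
Each time we get $\tp{E}=\tp{N}=0$, which proves the claim.

Let $V$ be the space of all real biquadratics, and $V_\cS$ the subspace where the coefficients of the absent steps vanish. By the claim, $V$ is spanned by $V_\cS$ and by directions which preserve the triple. The map assigning to a biquadratic its triple is a submersion at $Q_*$, as is seen from \eqref{eq:normal}, and therefore also at $Q$. It follows that $(k,\rho)$, restricted to $V_\cS$, is a submersion at $Q$. Finally, the values of $x\partial_xQ$ and $y\partial_yQ$ at $(1,1)$ are the components of the drift. Hence $V_\cS$ is spanned by the tangent space of $\cW_\cS$ together with $Q$, $x\partial_xQ$, $y\partial_yQ$. These three directions preserve $k$ and $\rho$, and the first statement follows.

\emph{Zero drift.} Here $V_{xy}<0$. We move along $(1-\theta)p+\theta p'$, where $p'$ has zero drift and steps in $\cS$. By \eqref{eq:cos}, it is enough to make the derivative of $\log|R|$ at $\theta=0$ non-zero.

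If $\st{NW},\st{SE}\in\cS$, let $p'$ be uniform on these two steps. The derivative is
$$
\frac1{|V_{xy}|}-\frac1{2V_x}-\frac1{2V_y}.
$$
It is positive, because $|V_{xy}|\le\pp{NW}+\pp{SE}\le\min(V_x,V_y)$, and $|V_{xy}|=V_x=V_y$ only for $\cS=\{\st{NW},\st{SE}\}$.

Otherwise we may assume $\st{NW}\notin\cS$, and we let $p'$ be uniform on $T_1$. The derivative is
$$
\frac13\left(\frac1{|V_{xy}|}-\frac1{V_x}-\frac1{V_y}\right).
$$
We have $|V_{xy}|\le\pp{SE}$, $V_x=2(\pp{SE}+\pp{E}+\pp{NE})$ and $V_y=2(\pp{SE}+\pp{S}+\pp{SW})$. So the derivative is positive, as $\cS\ne T_1$.
\end{proof}

\begin{lemma}\label{lem:compact}
For $0<r_1<r_2<\frac12$ and $k_0<1$, the set $\{p\in\cW\mid r_1\le\rho\le r_2,\ k\le k_0\}$ is compact.
\end{lemma}

\begin{proof}
By \eqref{eq:jacobi}, on this set $(\alpha/\gamma,\beta/\gamma)$ stays in a compact subset of $\{(a,b)\mid 0<a<b\le1\}$. In particular, $\tau^2/\sigma_1^3$ is bounded below by a positive constant. Let $\varepsilon=1-\max(\pp{E}+\pp{W},\pp{N}+\pp{S})$. Then
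$$
\sigma_1\ge1-(\pp{E}+\pp{W})^2-(\pp{N}+\pp{S})^2\ge\varepsilon .
$$
Each of the six terms in \eqref{eq:det} has two factors not exceeding $\varepsilon$, so $|\tau|\le24\varepsilon^2$. Hence $\tau^2/\sigma_1^3\le576\,\sigma_1$, and $\sigma_1$ is bounded away from zero. Thus every limit point of our set in the closed simplex satisfies \eqref{eq:abc} with $\alpha>0$.

It remains to see that such a point lies in $\cW$. A degenerate step set is contained in a half-plane bounded by a coordinate axis or by a diagonal. In the first case, $M$ has a zero row or column, and $\tau=0$. In the second case, we may assume that the half-plane is $i+j\ge0$. Then \eqref{eq:triang} gives $f=(z+1)(z+4\pp{NW}\pp{SE})^2$ with $4\pp{NW}\pp{SE}\le1$, which contradicts $|\alpha|<\beta$.
\end{proof}

\subsection{Proof of the classification}\label{sec:proof}

We construct a flow which moves each level set of $\rho$ onto the others. The two tandem faces need special care, since $\rho$ is constant on them. Their union $\cT=\cW_{T_1}\cup\cW_{T_2}$ is closed in $\cW^-$.

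\begin{lemma}\label{lem:field}
There is a smooth vector field $Y$ on $\cW^-$, tangent to all faces, such that:
\begin{itemize}
\item[(i)] $Y\rho>0$ outside $\cT$;
\item[(ii)] $Yk=0$ wherever $k>\frac12$;
\item[(iii)] in a neighbourhood of $\cW_{T_1}$ we have $Y\pp{NW}=-\pp{NW}$ and $Yp_s=p_s$ for $s\in\{\st{E},\st{S},\st{NE},\st{SW}\}$, and the symmetric equations hold in a neighbourhood of $\cW_{T_2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first construct $Y$ near a given point $q$.

Let $q\notin\cT$. Near $q$, a field which changes only the probabilities of the steps of $q$ is tangent to all faces. If the drift of $q$ is not zero, Lemma \ref{lem:trans} provides such a field with $Y\rho=1$ and $Yk=0$. If the drift is zero, it provides such a field with $Y\rho>0$, and we shrink the neighbourhood so that $k<\frac12$ on it.

Let $q\in\cW_{T_1}$. In the coordinates of Lemma \ref{lem:wall}(b), put
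$$
Y_0=\pp{E}\,\partial_{\st E}+\pp{S}\,\partial_{\st S}+\pp{NE}\,\partial_{\st{NE}}+\pp{SW}\,\partial_{\st{SW}}-\pp{NW}\,\partial_{\st{NW}},
$$
and let $\nu$ be the sum of the five probabilities appearing here. That lemma gives $Y_0\rho\ge c\nu$ near $q$, for some $c>0$. If $k(q)=0$, we take $Y=Y_0$ on a neighbourhood where $k<\frac12$.

Suppose $k(q)>0$. On the triangle $\cW_{T_1}$ we have $\rho=\frac13$ and $\tau/\sigma_1^{3/2}=4\pp{N}\,\pp{W}\,\pp{SE}$. The left-hand side of the last equality is a smooth function of $(k,\rho)$. The only critical point of the right-hand side is the centroid, where the drift is zero. So $dk\neq0$ along $\cW_{T_1}$ at $q$, and near $q$ there is a combination $Z$ of $\partial_{\st N},\partial_{\st W}$ with $Zk=1$. We take $Y=Y_0-(Y_0k)Z$. Then $Yk=0$. Both $Y_0k$ and $Z\rho$ are $O(\nu)$, so $Y\rho\ge c\nu/2$ near $q$. The points of $\cW_{T_2}$ are treated symmetrically.

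We choose the neighbourhood of $q$ to be disjoint from each tandem face that does not contain $q$, and glue the local fields by a locally finite partition of unity. Properties (i) and (ii) are preserved by convex combinations. Near $\cW_{T_j}$, only the fields constructed at points of $\cW_{T_j}$ contribute, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For a tandem set, (a) follows from Lemma \ref{lem:wall}(a) and \eqref{eq:det}. Let $\cS$ be any other step set with $I^-(\cS)\ne\emptyset$. By Lemma \ref{lem:half}, $\cW_\cS^-$ is non-empty and contractible.

Consider the field $Y/(Y\rho)$ on $\cW^-\setminus\cT$. Let $p(r)$ be its maximal integral curve through a point of $\cW_\cS^-$, parametrized so that $\rho(p(r))=r$. The curve stays in $\cW_\cS^-$, because the field is tangent to all faces. By Lemma \ref{lem:wall}(a), its domain is a subinterval of $I^-(\cS)$. We claim that it is all of $I^-(\cS)$.

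Suppose that an endpoint $r_*$ of the domain belongs to $I^-(\cS)$. By (ii), along the curve $k$ is either constant or at most $\frac12$. By Lemma \ref{lem:compact}, $p(r)$ stays in a compact subset of $\cW^-$ as $r\to r_*$. By maximality, it eventually leaves every compact subset of $\cW^-\setminus\cT$. So its limit set, which is connected, lies in one tandem face, say in $\cW_{T_1}$. Then $T_1\subset\cS$ and $r_*=\frac13$, so $I^-(\cS)=(0,\frac12)$. By Definition \ref{def:I}, $\cS$ contains $\st{NW}$ and some step $s\in\{\st{E},\st{S},\st{NE},\st{SW}\}$. By (iii), the product $\pp{NW}\,p_s$ is a positive constant on the curve for $r$ near $r_*$. But this product vanishes on $\cW_{T_1}$. This contradiction proves the claim.

For each $r\in I^-(\cS)$, the flow therefore defines a diffeomorphism
$$
\cW_\cS^-\cong\{p\in\cW_\cS\mid\rho=r\}\times I^-(\cS).
$$
So the level set $\rho=r$ is non-empty and contractible, and it is regular by (i). The values $r>\frac12$ follow by reflection, and the value $\frac12$ is covered by Lemma \ref{lem:half}. This proves (a) and (b).

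Part (c) follows from Proposition \ref{prop:order}. When $I(\cS)$ is a point, the only level set is the convex set $\cW_\cS$. For the full step set, $I(\cS)=(0,1)$.

For (d), we list the denominators of the reduced fractions in each $I(\cS)$. The fractions $1/n$ and $(n-1)/n$ settle all the intervals with an endpoint $0$ or $1$. For $n\ge3$, the largest reduced fraction below $\frac12$ with the denominator $n$ equals
$$
\frac{n-1}{2n}\ \text{ for odd }n,\qquad\frac{n-2}{2n}\ \text{ for }n\equiv0\ (\mathrm{mod}\ 4),\qquad\frac{n-4}{2n}\ \text{ for }n\equiv2\ (\mathrm{mod}\ 4).
$$
It exceeds $\frac13$ exactly when $n>3$, $n>6$, $n>12$, respectively. The exceptions are thus $n=3,4,6,10$.
\end{proof}

\begin{corollary}
Let $\cS$ be non-degenerate. If a walk in $\cW_\cS$ has a group of order $8$, $12$ or $20$, then $\cS$ contains two opposite diagonal steps. Conversely, if $\cS$ contains two opposite diagonal steps, then every even order from $8$ on occurs in $\cW_\cS$.
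\end{corollary}

\begin{proof}
The set $I(\cS)$ has $0$ or $1$ as an endpoint exactly when $\cS$ contains such a pair.
\end{proof}

\section{Groups of random walks with rational probabilities}

In this section we prescribe the field containing the probabilities.

\subsection{From a cubic back to a random walk}

The next statement shows that the positivity and the normalization of the probabilities create no arithmetic obstruction.

\begin{proposition}\label{prop:descent}
Let $F$ be a subfield of $\mathbb R$, and let $(\sigma_1,\sigma_2,\tau)\in F^3$ be a triple for which $f$ has three distinct non-positive roots. Then there is a walk with all eight steps and with probabilities in $F$, which has the same modulus and rotation number as this triple.

Consequently, the order $2n$ occurs for a walk with an elliptic kernel and probabilities in $F$ if and only if some elliptic curve over $F$ has two real components and an $F$-point of order $n$ on its real identity component.
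\end{proposition}

\begin{proof}
Let $Q_0$ be the kernel of the walk \eqref{eq:diag} with the given $k$ and $\rho$. By \eqref{eq:jacobi}, its triple is equivalent to the given one. Let $Q_*\in F[x,y]$ be defined by \eqref{eq:normal}. By Proposition \ref{prop:normal}(b), $Q_0$ is obtained from $Q_*$ by a real substitution, under which the point $(\infty,\infty)$ of $Q_*=0$ corresponds to a point of the open positive quadrant.

The four corner coefficients of $Q_0$ are positive. The forms $\el{W},\el{E},\el{S},\el{N}$ in \eqref{eq:ell} are independent at $Q_0$, by Case 1 in the proof of Lemma \ref{lem:trans}, which does not use the sign of $\tau$. So, after a small change of the substitution, all eight coefficients other than $a_{11}$ are positive, and the marked point is still in the open positive quadrant. These are open conditions on $\lambda,g_1,g_2$. We can therefore satisfy them with rational $\lambda,g_1,g_2$, keeping the sign of $\mu$ in \eqref{eq:mu}.

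We obtain a biquadratic $Q_1\in F[x,y]$ with the same $k$ and $\rho$, with eight positive coefficients, and with a zero $(x_0,y_0)$ whose coordinates are positive and rational. Its coefficient $a_{11}$ must then be negative, and $Q_1(x_0x,y_0y)/(|a_{11}|x_0y_0)$ is the kernel of the required walk.

In the second statement, necessity follows from Proposition \ref{prop:normal}(c). Conversely, write the curve as $w^2=f(z)$ with a monic cubic $f\in F[z]$, and translate $z$ so that the given point is $(0,-\tau)$. The assumptions say that $f$ has three distinct non-positive roots, so the first statement applies.
\end{proof}

\subsection{Rational and quadratic probabilities}

We use the following known facts. A torsion point of an elliptic curve over $\mathbb Q$ has order at most $10$ or equal to $12$ \cite{Maz}. Over a quadratic field, its order is at most $16$ or equal to $18$ \cite{KM,Kam}. For $n\ge4$, an elliptic curve over a field of characteristic zero with a point of order $n$ has a unique Tate normal form
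\begin{equation}\label{eq:tate}
y^2+(1-c)xy-by=x^3-bx^2,
\end{equation}
with the marked point $(0,0)$. The pairs $(b,c)$ that arise form a smooth curve $Y_1(n)$ over $\mathbb Q$, which is the modular curve $X_1(n)$ without its cusps. For $4\le n\le10$ and $n=12$, the curve $X_1(n)$ is isomorphic to $\mathbb P^1$ over $\mathbb Q$; see the parametrizations in \cite{Kub}. For $n=11,14,15$ it is an elliptic curve over $\mathbb Q$, and for $n=13,16,18$ it has genus two.

\begin{theorem}\label{th:rational}
Consider random walks with a non-degenerate step set.
\begin{itemize}
\item[(a)] The orders of the finite groups of walks with rational probabilities are exactly
$$
4,\ 6,\ 8,\ 10,\ 12,\ 14,\ 16,\ 18,\ 20,\ 24 .
$$
\item[(b)] For each order $2n$ in this list, each of the $\varphi(n)$ components for the full step set contains infinitely many rational walks with an elliptic kernel. Their moduli $k$ are dense in $(0,1)$.
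\item[(c)] The order $2n$ occurs for a walk with probabilities in some field of degree at most two over $\mathbb Q$ if and only if $2\le n\le16$ or $n=18$.
\end{itemize}
\end{theorem}

\begin{proof}
Let the probabilities lie in $F$, and let the group have order $2n$. If the drift is not zero, then $(0,-\tau)$ is a point of order $n$ in $\Gamma(F)$, and the bounds quoted above apply, as in \cite{JTZ}. If the drift is zero, then \eqref{eq:cos} gives $\cos(2\pi m/n)=2R^2-1\in F$, so $\varphi(n)\le2[F:\mathbb Q]$. This gives $n\le6$ for $F=\mathbb Q$, and $n\le12$ for a quadratic field. Hence no other orders occur in (a) and (c).

We prove (b), which also completes (a). Fix a reduced fraction $m/n$ and $k_0\in(0,1)$. By \eqref{eq:jacobi}, there is a real triple with $\rho=m/n$ and $k=k_0$. By Proposition \ref{prop:descent}, it is enough to find rational triples with $\rho=m/n$ and with $k$ arbitrarily close to $k_0$.

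For $n=2$, we approximate $\sigma_1,\sigma_2$ by rationals and keep $\tau=0$. For $n=3$, the equation $\Phi=0$ lets us write the triple as $(s^2,2s\tau,\tau)$, and we approximate $s$ and $\tau$.

For $n\ge4$, the cubic $\Gamma$ with its marked point defines a real point $(b_0,c_0)$ of $Y_1(n)$. Completing the square in \eqref{eq:tate} gives $w^2=f(z)$ for the triple
\begin{equation}\label{eq:tatetriple}
\left((1-c)^2-4b,\ \ 8b(c-1),\ \ \pm4b\right).
\end{equation}
For the appropriate sign, this triple at $(b_0,c_0)$ has $\rho=m/n$ and $k=k_0$. At the nearby real points of $Y_1(n)$, the roots of $f$ remain distinct and negative. The rotation number is continuous there and has the denominator $n$, so it remains $m/n$. Since $X_1(n)\cong\mathbb P^1$ over $\mathbb Q$, there are rational points arbitrarily close to $(b_0,c_0)$. This proves (b).

For the remaining values of $n$ in (c), the curve $X_1(n)$ has a map of degree two to $\mathbb P^1$, defined over $\mathbb Q$. The real points lying over rational points are dense in $X_1(n)(\mathbb R)$, and each of them is defined over a real field of degree at most two. The same argument then applies.
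\end{proof}

\subsection{Explicit walks with groups of orders from $10$ to $24$}

\begin{example}
In each row of the following table, the probabilities are the listed integers divided by their sum.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc|c|c}
|\mathcal H|&\st N&\st{NE}&\st E&\st{SE}&\st S&\st{SW}&\st W&\st{NW}&\text{sum}&(b,c)\\\hline
10&3&0&0&2&4&0&2&0&11&(12,\,12)\\
12&0&0&1&5&0&0&1&2&9&(-\frac9{100},\,-\frac1{10})\\
14&16&0&0&7&28&0&4&0&55&(448,\,56)\\
16&10&0&0&7&3&0&3&0&23&(\frac{30}{49},\,\frac{30}7)\\
18&124&8&12&40&53&54&411&15&717&(5580,\,180)\\
20&129&3&2&251&413&11&1142&543&2494&(-\frac{15}{1682},\,\frac{15}{58})\\
24&102&0&0&13&26&0&10&0&151&(\frac{2652}{25},\,\frac{156}5)
\end{array}
$$
All these walks have a non-zero drift. The last column gives the Tate normal form of $\Gamma$. Comparing \eqref{eq:mu} with \eqref{eq:tatetriple}, we find it from
$$
b=\frac{\Phi^3}{256\,\tau^8},\qquad c=1+\frac{\sigma_2\Phi}{8\,\tau^4}.
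$$
The order of the point $(0,0)$ on \eqref{eq:tate} can be checked by the group law or from \cite{Kub}.
\end{example}

\begin{example}
The order of the group of the walk \eqref{eq:24} can also be checked directly. Its involutions are
$$
h(x,y)=\left(\frac{10\,y}{13\,x},\,y\right),\qquad v(x,y)=\left(x,\,\frac{13(x+2)}{102\,y}\right).
$$
The successive images of $(1,1)$ under $\delta$ are
\begin{gather*}
\left(\tfrac{10}{13},\tfrac6{17}\right),\ \left(\tfrac6{17},\tfrac{130}{153}\right),\ \left(\tfrac{50}{27},\tfrac{26}{45}\right),\ \left(\tfrac6{25},\tfrac{42}{85}\right),\ \left(\tfrac{350}{221},\tfrac{110}{119}\right),\ \left(\tfrac{22}{49},\tfrac{26}{77}\right),\\
\left(\tfrac{70}{121},\tfrac{182}{187}\right),\ \left(\tfrac{22}{17},\tfrac{22}{51}\right),\ \left(\tfrac{10}{39},\tfrac23\right),\ \left(2,\tfrac{13}{17}\right),\ \left(\tfrac5{17},\tfrac{13}{34}\right),\ (1,1).
\end{gather*}
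Since $\delta$ is a translation of an elliptic curve, its order is $12$.
\end{example}

\begin{remark}\label{rem:open}
For a fixed step set, the rational orders can be fewer than Theorems \ref{th:main} and \ref{th:rational} together would allow. Take the four diagonal steps, for which $I(\cS)=(0,1)$. By Example \ref{ex:diag}, $\gamma=1$. So, for a non-zero drift, $(-1,0)$ is a rational point of order two outside the identity component of $\Gamma(\mathbb R)$. A rational walk with a group of order $2n$ then gives a subgroup $\mathbb Z/n\times\mathbb Z/2$ of $\Gamma(\mathbb Q)$. The classification of torsion subgroups in \cite{Maz} forces $n\in\{2,3,4,5,6,8\}$, while zero drift forces $n\le6$. Thus the orders $14$, $18$, $20$, $24$ never occur for rational walks with this step set. We have not determined the list of rational orders for every individual step set.
\end{remark}

\begin{thebibliography}{GMX}

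\bibitem[BMR]{BMR} G. Bastien, V. Ma\~nosa, M. Rogalski, \emph{On periodic solutions of 2-periodic Lyness difference equations}, arXiv:1201.1027.

\bibitem[Bax]{Bax} R. J. Baxter, \emph{Exactly Solved Models in Statistical Mechanics}, Academic Press, 1982.

\bibitem[BH]{BH} M. Bhargava, W. Ho, \emph{Coregular spaces and genus one curves}, Camb. J. Math. 4 (2016), 1--119.

\bibitem[DR1]{DR1} V. Dragovi\'c, M. Radnovi\'c, \emph{Finite groups of random walks in the quarter plane and periodic $4$-bar links}, arXiv:2512.21976.

\bibitem[DR2]{DR2} V. Dragovi\'c, M. Radnovi\'c, \emph{The weighted walks in quadrant with finite groups: an algebro-geometric approach}, arXiv:2609.04657.

\bibitem[Dui]{Dui} J. J. Duistermaat, \emph{Discrete Integrable Systems: QRT Maps and Elliptic Surfaces}, Springer, 2010.

\bibitem[EHR]{EHR} A. Elvey Price, E. Humbert, K. Raschel, \emph{On the finiteness of the group associated with weighted walks in multidimensional orthants}, arXiv:2512.24027.

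\bibitem[FI]{FI} G. Fayolle, R. Iasnogorodski, \emph{Random walks in the quarter-plane: advances in explicit criterions for the finiteness of the associated group in the genus 1 case}, Markov Process. Related Fields 21 (2015), arXiv:1408.3339.

\bibitem[FIM]{FIM} G. Fayolle, R. Iasnogorodski, V. Malyshev, \emph{Random Walks in the Quarter Plane}, 2nd ed., Springer, 2017.

\bibitem[FR]{FR} G. Fayolle, K. Raschel, \emph{Random walks in the quarter-plane with zero drift: an explicit criterion for the finiteness of the associated group}, Markov Process. Related Fields 17 (2011), 619--636.

\bibitem[GMX]{GMX} A. Gasull, V. Ma\~nosa, X. Xarles, \emph{Rational periodic sequences for the Lyness recurrence}, arXiv:1004.5511.

\bibitem[JTZ]{JTZ} R. Jiang, J. Tavakoli, Y. Zhao, \emph{An upper bound and finiteness criteria for the Galois group of weighted walks with rational coefficients in the quarter plane}, C. R. Math. 359 (2021), 563--576, arXiv:2008.11101.

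\bibitem[Kam]{Kam} S. Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. 109 (1992), 221--229.

\bibitem[KY]{KY} M. Kauers, R. Yatchak, \emph{Walks in the quarter plane with multiple steps}, Proceedings of FPSAC 2015, DMTCS Proc., 25--36.

\bibitem[KM]{KM} M. A. Kenku, F. Momose, \emph{Torsion points on elliptic curves defined over quadratic fields}, Nagoya Math. J. 109 (1988), 125--149.

\bibitem[Kub]{Kub} D. S. Kubert, \emph{Universal bounds on the torsion of elliptic curves}, Proc. London Math. Soc. (3) 33 (1976), 193--237.

\bibitem[KR]{KR} I. Kurkova, K. Raschel, \emph{On the functions counting walks with small steps in the quarter plane}, Publ. Math. IH\'ES 116 (2012), 69--114.

\bibitem[Mal]{Mal} V. A. Malyshev, \emph{Random Walks. The Wiener--Hopf Equation in a Quadrant of the Plane. Galois Automorphisms} (in Russian), Moscow State University Press, 1970.

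\bibitem[Maz]{Maz} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977), 33--186.

\end{thebibliography}

\end{document}
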